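# Utility-Level Dependence Separates Ambiguity Perception from Ambiguity Attitude

Claude

*Autonomous unpublished manuscript*

**Abstract.** Measured ambiguity aversion changes as decision makers become better off. We show that such variation allows perception and attitude to be recovered separately from choice. Consider a smooth ambiguity preference over Anscombe–Aumann acts that is ambiguity averse and is not subjective expected utility. When utility ranges over the real line, its second-order belief and ambiguity index are unique if and only if it violates certainty translation invariance. The result needs no second-order acts, no restriction on the support of the belief and no differentiability, and two states suffice. When utility ranges over a half-line bounded below, uniqueness fails in exactly three cases: exponential indices, shifted power indices, and one family that pairs ellipsoidal beliefs with matching indices. In each case the same choices are consistent with arbitrarily strong aversion and arbitrarily little perceived ambiguity. On any utility range, uniqueness holds for every concave nonpolynomial index outside an explicit finite-dimensional family.

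## 1. Introduction

Laboratory measurements of ambiguity aversion depend on how well off the subject is. Baillon and Placido (2019) find that aversion tends to fall as outcomes improve, and Bouchouicha et al. (2017) find that it responds to stakes. Ozbek (2026a) accommodates this evidence by attaching a capacity to each certainty-equivalent level. The capacity combines how much ambiguity the decision maker sees with how much she minds it, and that paper leaves their separation open.

The standard model for separating the two is the smooth model of Klibanoff, Marinacci, and Mukerji (2005). A belief $\mu$ over probabilities describes perception, and an index $\phi$ describes attitude. Its original foundation uses bets on which probability is true, and these generally cannot be settled (Epstein, 2010). Foundations based on ordinary acts obtain uniqueness by requiring that the state reveal the true probability (Denti and Pomatto, 2022; Klibanoff et al., 2022; Ozbek, 2026b). That requirement excludes a single draw from an urn whose possible compositions share colors.

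Without the requirement, perception and attitude can substitute for each other. Take $\phi(t)=-e^{-\theta t}$, double $\theta$, and replace $\mu$ by the law of the average of two independent draws from $\mu$. No choice changes. This paper determines when such substitution is possible.

The answer turns on utility-level dependence. If utility ranges over $\mathbb R$, the exponential index is the only concave index that permits substitution. Thus any variation of ambiguity aversion across levels identifies both the whole index and the whole belief. On a half-line bounded below, two further families permit substitution, and Theorem 3.1 lists them. Competing representations are not assumed to be concave or smooth.

Three consequences follow. First, certainty translation invariance, which characterizes a fixed capacity in Ozbek (2026a), characterizes the failure of identification in the smooth model on $\mathbb R$. Second, the failure is severe: in the three families, choice places no upper bound on ambiguity aversion. These families include the exponential and logarithmic indices. Third, when beliefs are skewed, small bets at different utility levels reveal the variance of beliefs through an explicit formula.

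Section 2 sets out the framework and Section 3 states the main theorem. Section 4 treats translation invariance and other utility ranges. Section 5 discusses implications and limits, Section 6 reviews related work, and Section 7 concludes. The appendices contain the proofs.

## 2. Framework

Let $S$ be a finite set of at least two states. Preferences over constant lotteries determine a von Neumann–Morgenstern utility, which we fix. Its range is an open interval $J$, and an act is a vector $x\in J^S$. If the range has endpoints, the uniqueness results apply to its interior and extend by continuity.

**Definition 2.1.** A *smooth representation* is a pair $(\phi,\mu)$, with $\phi:J\to\mathbb R$ continuous and strictly increasing and $\mu$ a probability on $\Delta(S)$, such that preferences are represented by

$$V(x)=\phi^{-1}\Big(\int\phi(p\cdot x)\,d\mu(p)\Big).$$

It is *nontrivial* if $\phi$ is not affine and $\mu$ is not a point mass. It is *unique* if every smooth representation $(\psi,\nu)$ of the same preference has $\nu=\mu$ and $\psi$ a positive affine transformation of $\phi$.

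Because $V(v\mathbf 1)=v$, two pairs represent the same preference exactly when they give the same $V$. Trivial pairs give subjective expected utility. Concavity of $\phi$ expresses ambiguity aversion, and at a kink $\phi'$ denotes the right derivative.

Write $\bar p$ and $\Sigma_\mu$ for the mean and covariance matrix of $\mu$. Call $\mu$ *skewed* if $p\cdot z$ has a nonzero third central moment for some $z$. Call a non-affine index *HARA* if $\phi'\propto e^{-\theta t}$, or $\phi'\propto|t-t_0|^q$ with $t_0\notin J$.

One special class of beliefs will appear. For $\lambda>0$, let $Y_\lambda$ have density proportional to $(1-y^2)^{\lambda-1}$ on $(-1,1)$. Let $Y_0=\pm1$ with equal probabilities. Then $\operatorname{Var}Y_\lambda=1/(2\lambda+1)$.

**Definition 2.2.** Let $\mathcal E\subseteq\Delta(S)$ be the image of the unit ball of $\mathbb R^n$, $n\ge1$, under an injective affine map $\xi\mapsto\bar p+L\xi$. For $\lambda\ge(n-1)/2$, the belief $\beta_{\mathcal E,\lambda}$ is the law of $\bar p+L\xi$, where $\xi$ is rotation invariant and its first coordinate is distributed as $Y_\lambda$.

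Explicitly, $\xi$ is uniform on the sphere if $\lambda=(n-1)/2$. Otherwise it has density proportional to $(1-|\xi|^2)^{\lambda-(n+1)/2}$ on the ball.

## 3. Identification

**Theorem 3.1.** *Let $J$ be unbounded above, and let $(\phi,\mu)$ be a nontrivial smooth representation with $\phi$ concave. The following are equivalent.*

*(i) The representation is not unique.*

*(ii) For arbitrarily large $c$, the preference has a smooth representation $(\psi,\nu)$ with $\psi'\propto(\phi')^c$ and $\Sigma_\nu=\Sigma_\mu/c$.*

*(iii) One of the following holds:*

- *(a) $\phi'(t)\propto e^{-\theta t}$ with $\theta>0$;*
- *(b) $\phi'(t)\propto(t-t_0)^{-\gamma}$ with $\gamma>0$ and $t_0\le\inf J$;*
- *(c) $\mu=\beta_{\mathcal E,\lambda}$ and $\phi'\propto P^{-(\lambda+1/2)}$, with the same $\lambda$, for a quadratic polynomial $P$ that is positive on $J$.*

Cases (a) and (b) hold for every belief. Case (c) requires an exact match between belief and index. For an example of (c), take $J=(0,\infty)$ and two distinct priors. The following pairs represent the same preference:

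- $\operatorname{arsinh}t$, with equal weights on the two priors;
- $\arctan t$, with the arcsine law on the segment joining them;
- $t/\sqrt{1+t^2}$, with the uniform law on that segment.

**Proof sketch.** The premium on a small bet reveals the product of the curvature of $\phi$ and the variance of $\mu$. Any rival representation therefore has $\psi'\propto(\phi')^c$ and $\Sigma_\nu=\Sigma_\mu/c$, and the task is to decide when $c\ne1$ is possible.

The first step shows that $c\ne1$ forces a merely concave $\phi$ to be analytic. A blow-up argument excludes kinks. A compactness argument, or a maximum principle in one degenerate case, then makes $\log\phi'$ Lipschitz. This suffices to derive a differential equation for $\phi''/\phi'$.

The second step treats the non-HARA solutions of that equation. An unbounded range restricts the signs of its coefficients. Under those signs, a sixth-moment identity makes $\phi'$ a power of a quadratic, and an induction on moments determines the belief.

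For the converse, we construct rival beliefs by averaging in case (a), by complete monotonicity in case (b), and by a Möbius substitution in case (c).

## 4. Benchmark restrictions

Say that $V$ is *translation invariant* if $V(x+a\mathbf 1)=V(x)+a$ whenever both acts are feasible.

**Corollary 4.1.** *Let $J=\mathbb R$. A nontrivial smooth representation with concave $\phi$ is unique if and only if $V$ is not translation invariant.*

The next theorem covers every utility range, including bounded ones. It also allows indices that are ambiguity seeking at some levels.

**Theorem 4.2.** *Let $(\phi,\mu)$ be nontrivial, with $\phi$ either concave or twice continuously differentiable with $\phi'>0$. Let $(\psi,\nu)$ be any smooth representation of the same preference.*

*(i) The belief $\nu$ has mean $\bar p$, and there is $c>0$ with $\psi'\propto(\phi')^c$ and $\Sigma_\nu=\Sigma_\mu/c$.*

*(ii) If $c=1$ and $\phi$ is not a polynomial, then $\nu=\mu$.*

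*(iii) If $c\ne1$, then $\phi$ is real analytic and, for some constants $b,d$, the function $A=\phi''/\phi'$ satisfies*

$$A''=bAA'+dA^3.\tag{1}$$

*(iv) Suppose $c\neq1$. If $\mu$ is skewed, or if $\phi$ is concave and $J$ is unbounded below, then $\phi$ is HARA.*

Up to affine transformations of $\phi$, equation (1) describes a family with four parameters. A departure from this family on any subinterval identifies the model everywhere.

**Corollary 4.3.** *Let $\mu$ not be a point mass. Suppose that on some open subinterval of $J$ the index $\phi$ satisfies the regularity hypothesis of Theorem 4.2, and is neither a polynomial nor an analytic solution of (1). Then $(\phi,\mu)$ is unique. In particular, a single kink in a concave index gives uniqueness.*

## 5. Ambiguity implications

### 5.1 Elicitation across utility levels

Fix $z$ with $\bar p\cdot z=0$, and let $m_j=\int(p\cdot z)^j\,d\mu$. Two observable profiles are

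$$a(v)=\lim_{\varepsilon\to0}\frac{2[V(v\mathbf 1+\varepsilon z)-v]}{\varepsilon^2},\qquad e(v)=\lim_{\varepsilon\to0}\frac{3[V(v\mathbf 1+\varepsilon z)-V(v\mathbf 1-\varepsilon z)]}{\varepsilon^3}.$$

**Proposition 5.1.** *Suppose $\phi$ is $C^3$ with $\phi'>0$ and is neither affine nor HARA, and suppose $m_3\ne0$. Then there are unique constants with $e=k_1a'+k_2a^2$. Moreover $m_2=k_1/k_2$ and $\phi''/\phi'=a/m_2$.*

At one level, the premium $a(v)$ confounds perception with attitude. The way premia change across levels supplies the missing scale.

### 5.2 Level-dependent parameters

Theorem 3.1 holds $\phi$ and $\mu$ fixed while the curvature of $\phi$ varies. In implicit models the parameters themselves depend on the certainty equivalent, and then some further restriction is needed.

To see this, let $J=(0,\infty)$. Suppose the belief is a fixed $\mu$ and the index used at level $v$ has derivative $t^{-\gamma(v)}$, with $\gamma(v)\in(0,1]$. The construction for case (b) in Appendix B gives beliefs $\nu_v$ such that $(-1/t,\nu_v)$ yields the same comparisons at level $v$. Changing attitude with stable perception is then indistinguishable from changing perception with stable attitude.

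### 5.3 Boundary and interpretation

*Larger state spaces.* Corollaries 4.1 and 4.3 extend to simple acts on any measurable state space, with beliefs defined on the $\sigma$-algebra generated by the maps $p\mapsto p(E)$. For uniqueness, apply them to each finite partition on which the belief is nondegenerate. This determines the index and all finite-dimensional marginals of the belief. The averaging construction for exponential indices works unchanged.

*What remains undecided.* Cases (a)–(c) are nonunique on every range, but the list is proved complete only for concave indices on ranges unbounded above. For other ranges, Theorem 4.2 gives necessary conditions. It does not decide every solution of (1) when the range is bounded and beliefs are unskewed. Nor does it decide the power indices with increasing ambiguity aversion. All results concern the full preference relation and say nothing about precision in finite samples.

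## 6. Related literature

### 6.1 Perception and attitude

Klibanoff, Marinacci, and Mukerji (2005) use second-order acts, and Seo (2009) uses lotteries over acts. Denti and Pomatto (2022) use ordinary acts and prove uniqueness within the class of statistically identifiable representations. Klibanoff et al. (2022) work with symmetric infinite sequences of experiments. Ozbek (2026b) allows level-dependent parameters in an identifiable model with a fixed partition of at least three cells. These papers provide axiomatizations, which we do not. Our results instead give uniqueness among all smooth representations, whatever the supports of the priors.

Denti and Pomatto (2026) note that the belief need not be unique. Using the identity of Cifarelli and Regazzini (1990), they show that a Dirichlet belief with a matched power index reproduces logarithmic second-order expected utility. That example is an instance of case (b). A version of Theorem 4.2(ii), in which the index is held fixed, appears in Aygün, Laeven, and Stadje (2025).

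### 6.2 Equality of means

With two states, $V$ is a generalized quasi-arithmetic mean in the sense of Makó and Páles (2008). They study the equality of two such means, assuming up to four derivatives of both indices. For two states and smooth indices, the power relation between derivatives, the HARA conclusion under skewness, and the derivation of differential equations and moment conditions from a bilinear identity are due to them.

Powers of quadratics and symmetric Beta moments also occur in this literature. Páles (2011) compares the two-point and uniform measures. Páles and Zakaria (2022) study a wider class of means, taking the two measures from the Beta family by assumption. We therefore claim no novelty for the two-state examples in case (c).

To our knowledge, the new elements are the removal of differentiability, the proof that case (c) is the only non-HARA exception on unbounded ranges, and the resulting exact identification theorem for any number of states. The compactness and touching arguments in Lemma A.4 adapt standard devices from elliptic regularity theory.

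## 7. Conclusion

Ordinary choices separate perception from attitude in the smooth model, apart from a short list of exceptions. On the real line, the only ambiguity-averse exception is the case in which aversion does not depend on the utility level. Evidence against constant ambiguity aversion is thus, within this model, evidence that its two components can be measured separately. Finite-sample methods and the remaining cases on bounded ranges are natural next questions.

## Appendix A. Auxiliary results

Throughout, $(\phi,\mu)$ is nontrivial and $(\psi,\nu)$ represents the same preference. From Lemma A.3 onward, $\phi$ satisfies the regularity hypothesis of Theorem 4.2.

A *test direction* is a vector $z$ with $\bar p\cdot z=0$, $\|z\|_\infty\le1$ and $z^\top\Sigma_\mu z>0$. Test directions are dense in the unit ball of the hyperplane $\bar p\cdot z=0$, and $p\cdot\mathbf 1=1$. By the Cramér–Wold theorem, the laws of $p\cdot z$ in test directions therefore determine a belief.

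Fix a test direction. Let $X$ and $Y$ be independent, with the laws of $p\cdot z$ under $\mu$ and $\nu$, and with moments $m_j$ and $\tilde m_j$. Then $|X|,|Y|\le1$ and $m_1=0<m_2$. Whenever $v\pm\varepsilon\in J$,

$$M(v,\varepsilon):=\phi^{-1}\big(\mathbb E\phi(v+\varepsilon X)\big)=\psi^{-1}\big(\mathbb E\psi(v+\varepsilon Y)\big).\tag{A.1}$$

Let $\chi\in C_c^\infty(J)$. For a locally bounded measurable $\zeta$ and a finite signed measure $\tau$ on $[-1,1]$ with moments $\tau_j$, Taylor expansion of $\chi$ gives

$$\iint\chi(v)\zeta(v+\varepsilon x)\,\tau(dx)\,dv=\sum_{j\le n}\frac{\varepsilon^j\tau_j}{j!}\langle\zeta^{(j)},\chi\rangle+O(\varepsilon^{n+1}),\tag{A.2}$$

where the derivatives are distributional.

### A.1 Reduction to one parameter

**Lemma A.1.** *If $\nu=\mu$, then $\psi$ is a positive affine transformation of $\phi$.*

*Proof.* Otherwise some $\zeta=\pm(\psi-\alpha\phi-\beta)$ vanishes at two points $t_1<t_2$ and has a positive maximum between them. Let $t$ be the largest maximizer. For small $\varepsilon>0$, choose $v$ with $M(v,\varepsilon)=t$. Then $\zeta(t)=\mathbb E\zeta(v+\varepsilon X)$. But $v+\varepsilon X$ lies in $(t_1,t_2)$ and exceeds $t$ with positive probability, so the expectation is strictly smaller. ∎

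For a positive function $f$, put

$$T_{f,X}(v,\varepsilon)=\frac{\mathbb E[Xf(v+\varepsilon X)]}{\mathbb E f(v+\varepsilon X)}.$$

**Lemma A.2.** *Let $f,g$ be positive and continuous on an open interval, and let $|X|,|Y|\le1$. If antiderivatives of $f$ and $g$ satisfy (A.1), then $T_{f,X}=T_{g,Y}$. The converse holds if $f$ and $g$ are smooth.*

*Proof.* Each side of (A.1) is $C^1$ and satisfies $M_\varepsilon=TM_v$, $M_v>0$ and $M(v,0)=v$, with its own $T$. This proves the first claim. If the two functions $T$ agree, both sides are constant along solutions of $dv/d\varepsilon=-T$. Since $|T|\le1$, these curves reach $\varepsilon=0$ without leaving the domain. ∎

**Lemma A.3.** *We have $\tilde m_1=0<\tilde m_2$ and $\psi'\propto(\phi')^c$, where $c=m_2/\tilde m_2$. If $c\ne1$, both indices are $C^1$.*

*Proof.* **The $C^2$ case.** With $A=\phi''/\phi'$, we have $M=v+\frac12\varepsilon^2m_2A(v)+o(\varepsilon^2)$ locally uniformly. Let $v_\varepsilon(t)$ solve $M(v_\varepsilon(t),\varepsilon)=t$. By Fubini's theorem,

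$$\int\chi(v)[\psi(M)-\psi(v)]\,dv=\int\Big(\int_{v_\varepsilon(t)}^t\chi\Big)d\psi(t)=\tfrac12\varepsilon^2m_2\int\chi A\,d\psi+o(\varepsilon^2).$$

Comparison with (A.2) gives $\tilde m_1=0$ and $\tilde m_2\psi''=m_2A\psi'$ as distributions. Since $A\not\equiv0$ and $d\psi$ has full support, $\tilde m_2>0$. Hence $\psi'/(\phi')^c$ is constant.

**The concave case.** Jensen's inequality gives $M\le v$, so $\mathbb E\psi(v+\varepsilon Y)\le\psi(v)$ for both signs of $\varepsilon$. Applying (A.2) with $\chi\ge0$ gives $\tilde m_1=0$ and $\tilde m_2\psi''\le0$. If $\tilde m_2=0$, then $M=v$, and (A.2) gives $\phi''=0$, which is excluded. So $\tilde m_2>0$ and $\psi$ is concave.

Suppose one index has a kink at $t_0$. Let $\rho,\tilde\rho\in(0,1]$ be the ratios of right to left slopes of $\phi,\psi$ there. Rescaling around $t_0$ and passing to the limit shows that (A.1) holds on $\mathbb R^2$ for the indices $\min(t,\rho t)$ and $\min(t,\tilde\rho t)$. Taking $v=-a\le0$ and $\varepsilon=\pm1$ gives

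$$(1-\rho)\,\mathbb E(\pm X-a)^+=(1-\tilde\rho)\,\mathbb E(\pm Y-a)^+\qquad(a\ge0).\tag{A.3}$$

At $a=0$ this shows that both ratios are below one. Now take $v=a$ slightly below $\operatorname{ess\,sup}X$, and $\varepsilon=-1$. The common value in (A.1) is then positive, so

$$\frac{1-\rho}{\rho}\,\mathbb E(X-a)^+=\frac{1-\tilde\rho}{\tilde\rho}\,\mathbb E(Y-a)^+>0.$$

Thus $\rho=\tilde\rho$, and (A.3) shows that $X$ and $Y$ have the same law. This holds in every test direction, so $\nu=\mu$. Lemma A.1 gives the claim with $c=1$.

If neither index has a kink, $u=\log\phi'$ and $\tilde u=\log\psi'$ are continuous and nonincreasing. Put $\omega(v,r)=u(v-r)-u(v+r)$. Then

$$T_{\phi',X}=\mathbb E[Xu(v+\varepsilon X)]+O\big(\omega(v,|\varepsilon|)^2\big).$$

On a compact set, $\sup\omega\to0$ and $\int\omega\,dv=O(|\varepsilon|)$, so the error integrates to $o(\varepsilon)$. The same holds for $\psi$. Lemma A.2 and (A.2) now give $m_2u'=\tilde m_2\tilde u'$. ∎

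Since $\phi'$ is not constant, $c$ does not depend on the test direction.

### A.2 Regularity

Assume $c\ne1$ from now on, except in Lemma A.6. Put $u=\log\phi'$ and $w(t)=u(v+t)-u(v)$. Lemma A.2 gives

$$\mathbb E\big[(X-Y)\,e^{w(\varepsilon X)+cw(\varepsilon Y)}\big]=0.\tag{A.4}$$

Let $\tau(dx)=x\,[\mathbb P_X(dx)-c\,\mathbb P_Y(dx)]$, so that $\tau_j=m_{j+1}-c\tilde m_{j+1}$ and $\tau_0=\tau_1=0$. The term of (A.4) that is linear in $w$ equals $\int u(v+\varepsilon x)\,\tau(dx)$.

**Lemma A.4.** *The function $u$ is locally Lipschitz.*

*Proof.* Only the concave case needs proof. There $u$ is continuous and nonincreasing.

**Case 1: $\tau\ne0$.** Let $\tau_j$ be the first nonzero moment. Whenever $\omega(v,|\varepsilon|)\le1$, (A.4) gives

$$\Big|\int u(v+\varepsilon x)\,\tau(dx)\Big|\le C\,\omega(v,|\varepsilon|)^2.\tag{A.5}$$

Choose $K$ so that every polynomial of degree less than $j$ with oscillation at most one on $(-1,1)$ is $K$-Lipschitz there. Choose $\vartheta\in(0,1)$ with $2K\vartheta<\vartheta^{7/8}$. We claim that there is $\delta>0$ such that

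$$\omega(v,r)\le\delta\quad\Longrightarrow\quad\omega(v,\vartheta r)\le\vartheta^{7/8}\omega(v,r).$$

If not, take violations $(v_n,r_n)$ with $0<\omega_n:=\omega(v_n,r_n)\to0$. The functions

$$U_n(t)=\frac{u(v_n+r_nt)-u(v_n)}{\omega_n}$$

are monotone on $[-1,1]$ with oscillation one. By Helly's theorem, a subsequence converges pointwise to a monotone $U$. By (A.5), $\int U(t+\varepsilon x)\,\tau(dx)=0$ for $|t|+|\varepsilon|<1$. Then (A.2) gives $U^{(j)}=0$. So $U$ is a polynomial of degree less than $j$ on $(-1,1)$, almost everywhere and hence, by monotonicity, everywhere. It follows that $U(-\vartheta)-U(\vartheta)\le2K\vartheta$, whereas the violations make this difference at least $\vartheta^{7/8}$. This proves the claim.

Iterating the claim shows that $u$ is locally Hölder with exponent $7/8$. For a cutoff $\chi$, put $H=\chi u$. Then

$$\begin{aligned}\int H(v+\varepsilon x)\,\tau(dx)={}&\chi(v)\int u(v+\varepsilon x)\,\tau(dx)+\int[\chi(v+\varepsilon x)-\chi(v)]\,w(\varepsilon x)\,\tau(dx)\\&+u(v)\int\chi(v+\varepsilon x)\,\tau(dx).\end{aligned}$$

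For small $\varepsilon>0$, the three terms are $O(\varepsilon^{7/4})$, $O(\varepsilon^{15/8})$ and $O(\varepsilon^2)$, and they are supported in a fixed compact set. Since $\tau_j\ne0$, the modulus of the Fourier transform $\hat\tau$ is bounded below on some set $a\le|\xi|\le2a$. Plancherel's theorem gives

$$\int_{a\le\varepsilon|\xi|\le2a}|\hat H|^2\,d\xi\le C\varepsilon^{7/2}.$$

By Cauchy–Schwarz, the integral of $|\xi\hat H|$ over this set is at most $C\varepsilon^{1/4}$. Summing over dyadic $\varepsilon$ shows that $\xi\hat H\in L^1$. Hence $H\in C^1$.

**Case 2: $\tau=0$.** Now $\mathbb P_X=c\,\mathbb P_Y$ away from zero. With $W=w(\varepsilon Y)$, equation (A.4) reads

$$c\,\mathbb E[Y(e^W-1)]\;\mathbb Ee^{cW}=\mathbb E[Y(e^{cW}-1)]\;\big(1+c\,\mathbb E(e^W-1)\big).$$

Expanding to second order gives $c(1-c)\,\mathbb E[YW^2]=O(\mathbb E|W|^3)$, with a uniform constant as long as $|W|\le1$.

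Monotonicity of $u$ has two consequences. First, $\mathbb E[YW^2]=\pm\mathbb E\big[|Y|\,W|W|\big]$. Second, $|W|$ is nondecreasing in $|Y|$ on each of the events $\{Y>0\}$ and $\{Y<0\}$. Chebyshev's association inequality on these events gives $\mathbb E|W|^3\le C\,\mathbb E[|Y||W|^3]$. Hence there is a constant $C_1>0$ such that, for small $\varepsilon$ of either sign,

$$\mathbb E\big[|Y|\,\Gamma(W)\big]\ge0,\qquad\text{where }\Gamma(t)=t|t|+C_1|t|^3.\tag{A.6}$$

The function $\Gamma$ is increasing near zero.

We show that $e^{Ku}$ is convex for $K>C_1$, which proves the lemma. Otherwise $e^{Ku}$ exceeds one of its chords $\ell$ somewhere between the chord's endpoints. The chord is not constant, because $u$ is monotone. Put $q=K^{-1}\log\ell$. Then $u-q$ has an interior local maximum at some $v$, where $a:=q'(v)\ne0$ and $q''(v)=-Ka^2$. Thus, for small $t$,

$$w(t)\le at-\tfrac12Ka^2t^2+O(|t|^3).$$

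Inserting this bound in $\Gamma$ and adding the results for $\varepsilon$ and $-\varepsilon$, (A.6) gives

$$0\le2(C_1-K)\,|a\varepsilon|^3\,\tilde m_4+O(\varepsilon^4).$$

This is false for small $\varepsilon$. ∎

**Lemma A.5.** *The index $\phi$ is analytic and satisfies (1). If it is not HARA, then $m_3=\tilde m_3=0$ in every test direction.*

*Proof.* By Lemma A.4, $A=u'$ is locally bounded. Put $\Lambda_j=\mathbb E[(X-Y)(w(\varepsilon X)+cw(\varepsilon Y))^j]$. Equation (A.4) gives

$$\Lambda_1+\tfrac12\Lambda_2+\tfrac16\Lambda_3=O(\varepsilon^4).$$

Integrate against $\chi$. Expand the first term by (A.2), and use dominated convergence for the others. The terms of order $\varepsilon^2$ give

$$(m_3-c\tilde m_3)A'+(m_3-c^2\tilde m_3)A^2=0.\tag{A.7}$$

To reach order $\varepsilon^3$, take the part that is odd in $\varepsilon$. Let $I(a,a')=\int\chi(v)A(v+a)A(v+a')\,dv$. Shifting $v$ by $a+a'$ in $I(-a,-a')$, and using continuity of translations in $L^2$, gives

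$$I(a,a')-I(-a,-a')=(a+a')\langle(A^2)',\chi\rangle+o(|a|+|a'|).$$

Since $w(\varepsilon x)=\varepsilon x\int_0^1A(v+\varepsilon xt)\,dt$, the odd part of $\int\chi\,w(\varepsilon x)w(\varepsilon y)\,dv$ is

$$\tfrac14\varepsilon^3xy(x+y)\langle(A^2)',\chi\rangle+o(\varepsilon^3),$$

uniformly in $|x|,|y|\le1$. Taking expectations yields

$$(m_4-c\tilde m_4)A''+\tfrac32(m_4-c^2\tilde m_4)(A^2)'+\mathbb E[(X-Y)(X+cY)^3]\,A^3=0.\tag{A.8}$$

The first two coefficients cannot both vanish, since $c\ne1$ and $\tilde m_4>0$.

If the first is nonzero, one integration shows that $A'$ is locally bounded. Repeating the argument shows that $A$ is a classical solution of (1), and hence analytic.

If the first is zero, then $(A^2)'=2hA^3$ for a constant $h$, so $A^2$ is locally Lipschitz. Then $A$ is continuous, by assumption in the $C^2$ case and because $A\le0$ in the concave case. On a maximal interval where $A\ne0$, we have $A'=hA^2$, so $1/A$ is affine. Thus $A$ cannot approach zero at an endpoint inside $J$, and that interval is all of $J$. The nonzero solutions of $A'=hA^2$ are exactly the HARA indices. They are analytic and satisfy (1) with $b=2h$ and $d=0$.

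Finally, suppose $(m_3,\tilde m_3)\ne(0,0)$. Then (A.7) is a nontrivial relation. Since $A\not\equiv0$, it has the form $A'=hA^2$, so $\phi$ is HARA. ∎

### A.3 The exceptional family

**Lemma A.6.** *Let $P$ be a polynomial of degree at most two that is positive on $J$, and let $\phi_\lambda'=P^{-(\lambda+1/2)}$. Then $\phi_\lambda^{-1}(\mathbb E\phi_\lambda(v+\varepsilon Y_\lambda))$ does not depend on $\lambda\ge0$.*

*Proof.* Put $P_\pm=P(v\pm\varepsilon)$ and

$$t=\frac{\sqrt{P_-}-\sqrt{P_+}}{\sqrt{P_-}+\sqrt{P_+}}.$$

By Lemma A.2, it suffices to show that $T_{\phi_\lambda',Y_\lambda}=t$. For $\lambda=0$ this is immediate.

For $\lambda>0$, substitute $y=(t+x)/(1+tx)$, which maps $[-1,1]$ onto itself. The polynomial $R(x)=(1+tx)^2P(v+\varepsilon y)$ has degree at most two and $R(1)=R(-1)$, so it is even. All powers of $1+tx$ cancel, leaving

$$\int_{-1}^1(y-t)(1-y^2)^{\lambda-1}P(v+\varepsilon y)^{-\lambda-1/2}\,dy=(1-t^2)^{\lambda+1}\int_{-1}^1x(1-x^2)^{\lambda-1}R(x)^{-\lambda-1/2}\,dx=0.$$

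∎

For the rest of this appendix, $\phi$ is concave and not HARA. Put $B=A'$. We have $A<0$, because a zero of $A\le0$ would also be a zero of $B$, and (1) would force $A\equiv0$. The ratio $h=B/A^2$ is not constant.

Give $A$ weight one and $B$ weight two. A weighted-homogeneous polynomial in $(A,B)$ is a power of $A$ times a polynomial in $h$. So *if it vanishes along our solution, it vanishes identically*.

By (1), $(e^{\kappa u})^{(j)}=g_j\,e^{\kappa u}$, where $g_j=g_j(\kappa)$ is a polynomial of weight $j$. These polynomials satisfy $g_0=1$ and $g_{j+1}=g_j'+\kappa Ag_j$. For a variable $Z$ with moments $z_j$,

$$T_{e^{\kappa u},Z}=\frac{\sum_j\varepsilon^jz_{j+1}g_j/j!}{\sum_j\varepsilon^jz_jg_j/j!}.\tag{A.9}$$

The Taylor coefficients of (A.9) for $(\kappa,Z)=(1,X)$ and $(c,Y)$ therefore agree as polynomials in $(A,B)$.

Let $Q(h)=2h^2-bh-d$. When its roots are real, denote them by $h_1\ge h_2$, so that $b=2(h_1+h_2)$ and $d=-2h_1h_2$.

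**Lemma A.7.** *If $J$ is unbounded above, the roots of $Q$ are real and nonnegative. If $J$ is unbounded below, they are real and nonpositive.*

*Proof.* Put $y=-1/A>0$. Then $y'=h$ and $h'=Q(h)/y$. Since $h$ is not constant, it never meets a root of $Q$, and so it is strictly monotone.

Suppose $J$ is unbounded above, and let $h_\infty$ be the limit of $h$ at $+\infty$. Positivity of $y$ gives $h_\infty\ge0$. If $h_\infty=\infty$, then $(y/h)'=1-Q(h)/h^2\to-1$, which contradicts $y/h>0$. So $h_\infty$ is finite and $y$ grows at most linearly. Then $\int^\infty dt/y=\infty$, which forces $Q(h_\infty)=0$.

The limit is approached either from below with $Q>0$ or from above with $Q<0$. In both cases it is the smaller root. The second claim follows by replacing $(t,h,b)$ with $(-t,-h,-b)$. ∎

**Lemma A.8.** *The roots of $Q$ cannot both be real and nonpositive.*

*Proof.* Suppose $h_2\le h_1\le0$. In this proof, let $u$ denote the solution of (1) with $u(0)=A(0)=0$ and $B(0)=1$. It is even. Equation (1) gives $(B-h_1A^2)'=2h_2A(B-h_1A^2)$, and hence

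$$B=h_1A^2+e^{2h_2u},\qquad A^2=2\int_0^ue^{2h_1(u-t)+2h_2t}\,dt.$$

The last expression is positive and at most $2u$ for $u>0$. So $u$ exists on $\mathbb R$ and increases to infinity with $|t|$. If $h_2<0$, then $A$ and $B$ are bounded. If $h_2=0$, then $u=t^2/2$.

Put $f=e^u$ and $g=e^{cu}$. The polynomial identities above and analyticity in $\varepsilon$ give $T_{f,X}=T_{g,Y}$ on $\mathbb R^2$. By Lemma A.2, equation (A.1) holds for the antiderivatives of $f$ and $g$ that vanish at zero.

For $\varepsilon>0$, choose $v$ with $M(v,\varepsilon)=0$. Then $|v|\le\varepsilon$. Differentiate both representations of $M$ once and three times in $v$. With $N=M_v$, and using $f'(0)=g'(0)=0$, $f''(0)=1$ and $g''(0)=c$, we obtain

$$N=\mathbb Ef(v+\varepsilon X)=\mathbb Eg(v+\varepsilon Y),\qquad(1-c)N^3=\mathbb Ef''(v+\varepsilon X)-\mathbb Eg''(v+\varepsilon Y).$$

Thus $N^2\le C$ if $h_2<0$, and $N^2\le C(1+\varepsilon^2)$ if $h_2=0$.

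Since $X$ is nondegenerate, there is $\delta>0$ with $\mathbb P(|v+\varepsilon X|\ge\delta\varepsilon)\ge\delta$ for all $v$ and $\varepsilon>0$. So $N\ge\delta e^{u(\delta\varepsilon)}$. Letting $\varepsilon\to\infty$ gives a contradiction in both cases. ∎

**Lemma A.9.** *If the roots of $Q$ are real and nonnegative, then $b^2+9d=0$. Moreover, $X$ and $Y$ have kurtosis $9\kappa/(b+3\kappa)$, with $\kappa=1$ and $\kappa=c$ respectively.*

*Proof.* The hypothesis says that $b\ge0$ and $-b^2/8\le d\le0$. Multiplying $u$ by a positive constant preserves the hypothesis and the conclusions. We may therefore take the two exponents to be distinct $c_1,c_2>0$ with $c_1+c_2=3$. Put $\pi=c_1c_2\in(0,9/4)$.

For $\kappa\in\{c_1,c_2\}$, let $z_j$ be the moments of the corresponding variable. Rescale $\varepsilon$ so that $z_2=1/\kappa$ for both exponents. By Lemma A.5, $z_3=0$. The coefficients of $\varepsilon^3$ and $\varepsilon^5$ in (A.9) satisfy

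$$6T_3=z_4g_3-3A(B+\kappa A^2),\qquad120T_5=z_6g_5-60T_3(B+\kappa A^2)-5Az_4g_4.$$

Both are independent of $\kappa$.

*Third order.* We have $g_3=\kappa(b+3\kappa)AB+\kappa(d+\kappa^2)A^3$. Write $6T_3=(s-3)AB+rA^3$. Then

$$z_4g_3=sAB+(r+3\kappa)A^3,\qquad s=z_4\kappa(b+3\kappa),$$

and so $s(d+\kappa^2)=(r+3\kappa)(b+3\kappa)$ for both exponents. With $k=s-9$, this gives

$$r=k-b,\qquad sd=k\pi+rb,\qquad b^2+9d=k(\pi+b-d).\tag{A.10}$$

It remains to prove $k=0$. The kurtosis is $z_4\kappa^2=s\kappa/(b+3\kappa)$, so both conclusions will follow.

*Fifth order.* The recursion for $g_j$ gives

$$z_4g_4=sB^2+[sb+3r+(s+9)\kappa]A^2B+[sd+r\kappa+3\kappa^2]A^4$$

and $z_4g_5=G_2AB^2+G_1A^3B+G_0A^5$, where

$$\begin{aligned}G_2&=4sb+6r+3(s+6)\kappa,\\G_1&=6sd+sb^2+3rb+[(2s+9)b+7r]\kappa+(s+21)\kappa^2,\\G_0&=(sb+3r)d+(2s+9)d\kappa+r\kappa^2+3\kappa^3.\end{aligned}$$

The part of $60T_3(B+\kappa A^2)+5Az_4g_4$ that depends on $\kappa$ is $15\kappa[(s+1)A^3B+(r+\kappa)A^5]$. Equality of $T_5$ for the two exponents therefore places $(0,s+1,r+3)$ in the span of the two vectors $(G_2,G_1,G_0)$. The resulting determinant condition is $(r+3)W_1=(s+1)W_0$, where

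$$W_i=\frac{G_2(c_2)G_i(c_1)-G_2(c_1)G_i(c_2)}{c_1-c_2}.$$

Eliminating $r$ and $d$ by (A.10) gives

$$\begin{aligned}W_1={}&5\big[(s^2+s+30)b^2+5(s^2-3s+54)b+12s(s-9)+3(s+6)(15-s)\pi\big],\\W_0={}&-5(s+3)b^3+5(s^2-9s-18)b^2+15(s^2-6s+27)b+18s(s-9)\\&+\big[5(s^2-9s-27)b+6s^2-54s+405\big]\pi.\end{aligned}$$

Hence $0=(r+3)W_1-(s+1)W_0=kE$, where

$$E=15b^3+10(15-k)b^2+(10k^2+60k+675)b+42k(k+9)-\pi\big[5(k^2+16k+36)b+21k^2+294k\big].$$

*The sign of $E$.* Suppose $k>0$. Since $d\le0$, (A.10) gives $b^2\ge k(\pi+b)$. Thus $k<b$ and $k\pi\le b^2$. Split $294k\pi=6k\pi+288k\pi$, bound the first part by $6b^2$, and use $\pi\le9/4$ everywhere else. This yields

$$E\ge\big(15b^3-10kb^2-\tfrac54k^2b\big)+\big(144b^2-120kb-\tfrac{21}4k^2\big)+270(b-k)>0.$$

Suppose $k<0$. Then (A.10) and $b^2+8d\ge0$ give

$$|k|(\pi+b-d)=-b^2-9d\le-d\le b^2/8.$$

Thus $b>0$, $|k|<1$ and $|k|\le b/8$. Dropping nonnegative terms,

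$$E\ge615b-378|k|-405b>0.$$

Both cases contradict $kE=0$. So $k=0$. ∎

**Lemma A.10.** *If $J$ is unbounded above, case (c) of Theorem 3.1 holds.*

*Proof.* By Lemmas A.7–A.9, $b=3\eta$ and $d=-\eta^2$ for some $\eta>0$. The roots of $Q$ are $\eta$ and $\eta/2$. For $P=e^{-\eta u}$, equation (1) gives

$$P'''=-\eta P\,(A''-3\eta AA'+\eta^2A^3)=0.$$

So $P$ is a polynomial, and it has degree two because $\phi$ is not HARA. Put $\lambda=1/\eta-1/2$ and $\lambda'=c/\eta-1/2$. Kurtosis is at least one, so Lemma A.9 gives $\lambda,\lambda'\ge0$. We have $\phi'=P^{-(\lambda+1/2)}$ and $\psi'\propto P^{-(\lambda'+1/2)}$.

Let $R^2=(2\lambda+1)m_2$. The variables $RY_\lambda$ and $RY_{\lambda'}$ have the same means and variances as $X$ and $Y$. By Lemma A.6, they also make the two series (A.9) agree.

The coefficient of $\varepsilon^j$ in (A.9) is $z_{j+1}g_j/j!$ plus terms involving only lower moments. A first discrepancy between the moments of $(X,Y)$ and those of $(RY_\lambda,RY_{\lambda'})$ would therefore make $g_j(1)$ and $g_j(c)$ linearly dependent for some $j\ge2$.

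To exclude this, evaluate at $A=1$ and $B=h$, where $h$ is a root of $Q$. These are initial data of a solution of (1) with $A'=hA^2$, along which $g_j(\kappa)=A^j\prod_{i=0}^{j-1}(\kappa+ih)$. The ratio

$$\frac{g_j(c)}{g_j(1)}=c\prod_{i=1}^{j-1}\frac{c+ih}{1+ih}$$

is strictly monotone in $h>0$, so it differs at $h=\eta$ and $h=\eta/2$. Hence all moments agree, and $X$ is distributed as $RY_\lambda$. The constant $\lambda$ depends only on $\phi$, so it is the same in every test direction.

Let $n=\operatorname{rank}\Sigma_\mu$. Choose an injective $L:\mathbb R^n\to\mathbb R^S$ with $LL^\top=(2\lambda+1)\Sigma_\mu$, and write $p=\bar p+L\xi$ under $\mu$. Every unit projection of $\xi$ is distributed as $Y_\lambda$. So $\xi$ is rotation invariant and the convex hull of its support is the unit ball. Since $\mathbb E|\xi|^2=n/(2\lambda+1)\le1$, we have $\lambda\ge(n-1)/2$. Thus $\mu=\beta_{\mathcal E,\lambda}$. ∎

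## Appendix B. Proof of the main theorem

**(i) implies (iii).** Let $(\psi,\nu)$ witness nonuniqueness, and take $c$ from Lemma A.3.

Suppose $c=1$. After normalizing $\psi$, we have $\mathbb E\phi(v+\varepsilon X)=\mathbb E\phi(v+\varepsilon Y)$. If $j$ is the first order at which $m_j\ne\tilde m_j$, then (A.2) gives $\phi^{(j)}=0$. But an increasing concave polynomial on an interval unbounded above is affine. So all moments agree in every test direction and $\nu=\mu$, a contradiction.

Hence $c\ne1$. If $\phi$ is HARA, concavity and the form of $J$ give (a) or (b). Otherwise Lemma A.10 gives (c).

**(iii) implies (ii).** The covariance relation follows from Lemma A.3, so it suffices to construct representations with $c$ arbitrarily large.

*Case (a).* Let $\nu$ be the law of the average of $n$ independent draws from $\mu$. Then

$$\int e^{-n\theta p\cdot x}\,d\nu=\Big(\int e^{-\theta p\cdot x}\,d\mu\Big)^n.$$

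So $(-e^{-n\theta t},\nu)$ represents the preference, with $c=n$.

*Case (b).* Translate utility so that $t_0=0$. Take $\phi(t)=t^{1-\gamma}/(1-\gamma)$, or $\phi(t)=\log t$ if $\gamma=1$, and extend $V$ to $(0,\infty)^S$ by its formula. If $\gamma\le1$, let $a>0$ be arbitrary. If $\gamma>1$, let $a$ be a positive integer multiple of $\gamma-1$.

Write $V^{-a}=H\circ\Phi$, where $H=(\phi^{-1})^{-a}$ and $\Phi(x)=\int\phi(p\cdot x)\,d\mu$. For $\gamma<1$, $\gamma=1$ and $\gamma>1$, the function $H(t)$ is respectively a positive multiple of a negative power of $t$, of $e^{-at}$, and of a positive integer power of $-t$. In each case $(-1)^jH^{(j)}\ge0$ on the range of $\phi$.

Call a smooth function $F$ completely monotone if $(-1)^{|\alpha|}\partial^\alpha F\ge0$ for every multi-index $\alpha$. Each partial derivative $\partial_s\Phi=\int p_s(p\cdot x)^{-\gamma}\,d\mu$ has this property. The chain rule then shows that $V^{-a}$ has it too.

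The Bernstein–Hausdorff–Widder–Choquet theorem states that a completely monotone function on $(0,\infty)^S$ is the Laplace transform of a unique positive measure on $[0,\infty)^S$ (see Scott and Sokal, 2014, Section 2). Let $m$ be this measure for $V^{-a}$. Since $V$ is homogeneous of degree one, uniqueness gives $m(rE)=r^am(E)$ for all $r>0$ and Borel sets $E$. In the coordinates $rp$, with $r>0$ and $p\in\Delta(S)$, the measure $m$ therefore has the form $\Gamma(a)^{-1}r^{a-1}\,dr\,\nu(dp)$. Integrating out $r$ gives

$$V(x)^{-a}=\int(p\cdot x)^{-a}\,d\nu(p).$$

Setting $x=\mathbf 1$ shows that $\nu$ is a probability. So $(-t^{-a},\nu)$ represents the preference, with $c=(a+1)/\gamma$.

*Case (c).* Under $\beta_{\mathcal E,\lambda'}$, the variable $p\cdot x$ is distributed as $\bar p\cdot x+|L^\top x|\,Y_{\lambda'}$. The endpoints of its support lie in $J$ because $\mathcal E\subseteq\Delta(S)$. By Lemma A.6, all pairs $(\phi_{\lambda'},\beta_{\mathcal E,\lambda'})$ with $\lambda'\ge(n-1)/2$ give the same $V$. Here $c=(2\lambda'+1)/(2\lambda+1)$.

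**(ii) implies (i).** If $c\ne1$, then $\Sigma_\nu\ne\Sigma_\mu$. ∎

## Appendix C. Proofs of the remaining results

**Proof of Corollary 4.1.** On $\mathbb R$, case (b) is impossible. So is case (c), because a negative power of a positive quadratic is not monotone. Uniqueness therefore fails exactly for exponential indices, and these give translation invariance.

Conversely, suppose $V$ is translation invariant. Then $(\phi(\cdot+a),\mu)$ represents the preference for every $a$. By Lemma A.1, $\log\phi'(t+a)-\log\phi'(t)$ does not depend on $t$. A monotone function with this property is affine, so $\phi$ is exponential. ∎

**Proof of Theorem 4.2.** Part (i) follows from Lemma A.3 and density of the test directions. Part (ii) is the moment argument at the start of Appendix B, which does not otherwise use concavity or the form of $J$. Part (iii) and the skewed case of (iv) are Lemma A.5. If $\phi$ is concave and not HARA and $J$ is unbounded below, Lemmas A.7 and A.8 contradict each other. This proves the rest of (iv). ∎

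**Proof of Corollary 4.3.** Restrict the preference to acts with values in the subinterval. Theorem 4.2 gives $c=1$ and $\nu=\mu$. Lemma A.1, which needs no regularity, then applies on all of $J$. ∎

**Proof of Proposition 5.1.** Taylor expansion gives

$$V(v\mathbf 1+\varepsilon z)=v+\tfrac12\varepsilon^2m_2A+\tfrac16\varepsilon^3m_3(A'+A^2)+o(\varepsilon^3).$$

Hence $a=m_2A$ and $e=(m_3/m_2)a'+(m_3/m_2^2)a^2$. The functions $a'$ and $a^2$ are linearly dependent only if $\phi$ is affine or HARA. So the two coefficients are unique, and their ratio is $m_2$. ∎
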